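\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SetCliff}{\mathsf{Cl}}
\newcommand{\SpaceCliff}{\mathbf{Cl}}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\BF}{\mathsf{F}}
\newcommand{\BH}{\mathsf{H}}
\newcommand{\Red}{\mathrm{r}}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\WS}{\mathbin{\square}}
\newcommand{\BS}{\mathbin{\blacksquare}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\SpaceV}{\mathcal{V}}
\newcommand{\SpaceD}{\mathcal{D}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Ind}[1]{\llbracket #1 \rrbracket}
\newcommand{\Def}[1]{\emph{#1}}

\title[Cliff operads as operads of functions]
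    {Cliff operads as operads of functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Combe and Giraudo attached to each unimodal range map $\delta$ an operad spanned by
    $\delta$-cliffs, whose partial compositions are sums over intervals of a lattice. We
    give a short proof of this result. The operad is realized as a space of functions on
    cliffs, composed by cutting a cliff into two pieces and reducing each piece. The operad
    axioms then follow from one inequality, and the composition rules in the elementary,
    homogeneous, and fundamental bases follow all at once from two comparisons of single
    letters. No auxiliary operad and no M\"obius inversion is needed. The quotient operads
    are obtained by restricting functions. We also prove the criterion for finite
    generation.
\end{abstract}

\maketitle

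\section*{Introduction}
Many algebraic structures built on combinatorial objects have a basis in which a product is
a sum over an interval of a poset. Among operads, the model example is due to Aguiar and
Livernet~\cite{AL07}, and concerns the associative operad and the weak order on
permutations. Combe and Giraudo~\cite{CG21} found a whole hierarchy of such operads. Their
bases are indexed by $\delta$-cliffs, which are words of integers bounded letter by letter
by a sequence $\delta$, ordered componentwise~\cite{CG22}.

The main theorem of~\cite{CG21} says that when $\delta$ is unimodal, the $\delta$-cliffs
span an operad $\SpaceCliff_\delta$ with three bases $\BE$, $\BF$, and $\BH$. Partial
composition is insertion of words in the first, is a sum over an interval in the second, and
is set-theoretic in the third. The proof given there starts from an operad on all words,
takes a suboperad, and then takes a quotient. The rule for $\BF$ is checked by means of two
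lemmas on intervals, a second candidate composition, and M\"obius inversion. The rule for
$\BH$ is deduced from it by summing over unions of intervals.

We replace this sequence of steps by one definition. An element of $\SpaceCliff_\delta$ is
seen as a function on cliffs, and we set
\[
    (f \circ_i g)(xyz) := f(\Red_\delta(xz)) \, g(\Red_\delta(y)),
\]
where $\Red_\delta$ lowers each letter that exceeds its bound. Unimodality makes
intermediate reductions superfluous, and this gives the operad axioms
(Theorem~\ref{thm:operad}). The three bases consist of the indicator functions of principal
upper sets, of points, and of principal lower sets. Their composition rules are read off the
definition, one letter at a time (Theorem~\ref{thm:bases}). These two short arguments prove
the main theorem. We then check that the operad is the quotient defined in~\cite{CG21}, and
that unimodality is necessary (Proposition~\ref{prop:original}). We also prove the other
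general results of that paper, namely the criterion for finite generation with its
consequence for relations (Theorem~\ref{thm:generators}) and the description of the quotient
operads (Theorem~\ref{thm:quotient}). No result of~\cite{CG21} or~\cite{CG22} is used.

The results are those of Combe and Giraudo, and our contribution is the proof. Several of
its ingredients have precedents. The reduction map comes from~\cite{CG22}, where an
associative algebra of cliffs is obtained by dualizing a coproduct. Our definition is an
operadic version of that idea, and is in the spirit of Schmitt's coalgebras built from
restriction maps~\cite{Sch93}. In~\cite[Section~3.1]{CG21}, the two factors of a composition
are recovered by reduction as a consequence of the interval formula, whereas here this is
the starting point. The map $xyz \mapsto (\Red_\delta(xz), \Red_\delta(y))$ plays the role
of the projection $P_i$ of~\cite[Section~1]{AL07}, whose fibers are intervals and which has
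a left adjoint. The letter-by-letter computation below is the analogue of this adjunction,
and also provides its counterpart for lower sets. Finally, our treatment of generators
follows~\cite[Section~2.3]{CG21} in its use of prime cliffs.

Definitions are gathered in Section~\ref{sec:preliminaries}. Section~\ref{sec:operads}
contains the proof of the main theorem, followed by the results on generators and relations.
Quotients are the subject of Section~\ref{sec:quotients}.

\subsubsection*{General notations and conventions}
We write $[n] := \{1, \dots, n\}$. A word $w$ has length $\ell(w)$ and letters $w(1)$,
\dots, $w(\ell(w))$. The empty word is $\epsilon$, and $a^k$ is the letter $a$ repeated $k$
times. A \Def{subword} is obtained by deleting any set of letters. The symbol $\Ind{P}$
equals $1$ if the statement $P$ is true and $0$ if it is false. The ground field $\K$ is
arbitrary.

\section{Preliminaries} \label{sec:preliminaries}
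This part only fixes vocabulary, which we keep consistent with~\cite{CG21}.

\subsection{Cliffs and insertions}

\subsubsection{Cliffs}
A \Def{range map} is a sequence $\delta = \delta(1) \delta(2) \dots$ of nonnegative
integers. It is \Def{unimodal} if
\begin{equation} \label{equ:unimodal}
    \min \{\delta(j), \delta(l)\} \leq \delta(k)
    \qquad \mbox{whenever } j \leq k \leq l,
\end{equation}
and it is \Def{$1$-dominated} if $\delta(k) \leq \delta(1)$ for all large enough $k$. A
\Def{$\delta$-cliff} is a word $w$ on $\N$ with $w(k) \leq \delta(k)$ at every position $k$.
Its \Def{size} is $|w| := \ell(w) + 1$, and $\SetCliff_\delta(n)$ is the finite set of the
$\delta$-cliffs of size $n$.

Let $x$ be any word on $\N$. We put $\chi_\delta(x) := \Ind{x \mbox{ is a
$\delta$-cliff}}$. The \Def{reduction} of $x$ is the $\delta$-cliff $\Red_\delta(x)$ of the
same length whose $k$-th letter is $\min \{x(k), \delta(k)\}$. We write $\Red$ for
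$\Red_\delta$ when there is no ambiguity. For two words of equal length, $x \Leq y$ means
that $x(k) \leq y(k)$ for all $k$. This order makes $\SetCliff_\delta(n)$ a lattice, with
letterwise minimum and maximum as meet and join.

\subsubsection{Two insertions} \label{subsubsec:insertions}
Let $u$ and $v$ be $\delta$-cliffs and $i \in [|u|]$. The word $u \WS_i v$ is obtained by
inserting $v$ after the first $i - 1$ letters of $u$. Each position $k$ of this word comes
from a position $j$ of $u$ or of $v$, which we call the \Def{origin} of $k$. If $a$ is the
letter found there, then $(u \WS_i v)(k) = a \leq \delta(j)$. The word $u \BS_i v$ has the
same length and is given by
\begin{equation} \label{equ:black}
    (u \BS_i v)(k) :=
    \begin{cases}
        \delta(k) & \mbox{if } a = \delta(j), \\
        a & \mbox{if } a < \delta(j).
    \end{cases}
\end{equation}
For instance, if $\delta = 123222\dots$, then $12 \WS_2 1 = 112$ and $12 \BS_2 1 = 123$.

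\subsection{Operads}
Operads are nonsymmetric throughout (see~\cite{LV12}). An \Def{operad} is thus a space
$\mathcal{O} = \bigoplus_{n \geq 1} \mathcal{O}(n)$ with bilinear \Def{partial compositions}
$\circ_i : \mathcal{O}(n) \times \mathcal{O}(m) \to \mathcal{O}(n + m - 1)$, $i \in [n]$,
and a two-sided unit in $\mathcal{O}(1)$, such that
\begin{subequations}
\begin{align}
    (f \circ_i g) \circ_{i + j - 1} h & = f \circ_i (g \circ_j h),
    && i \in [|f|], \enspace j \in [|g|], \label{equ:series} \\
    (f \circ_i g) \circ_{j + |g| - 1} h & = (f \circ_j h) \circ_i g,
    && 1 \leq i < j \leq |f|. \label{equ:parallel}
\end{align}
\end{subequations}
Here $|f| := n$ is the \Def{arity} of $f \in \mathcal{O}(n)$. An \Def{ideal} is a graded
subspace containing $f \circ_i g$ as soon as it contains $f$ or $g$. A \Def{set-operad
basis} is a basis that is stable under all partial compositions.

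\section{Operads of cliffs} \label{sec:operads}
The main theorem is proved in the first two parts of this section. The third part deals with
finiteness properties.

\subsection{An operad of functions}

\subsubsection{Partial compositions}
For any range map $\delta$, let $\SpaceCliff_\delta(n)$ be the space of all functions
$\SetCliff_\delta(n) \to \K$, and let $\SpaceCliff_\delta := \bigoplus_{n \geq 1}
\SpaceCliff_\delta(n)$. Take $f \in \SpaceCliff_\delta(n)$, $g \in \SpaceCliff_\delta(m)$,
and $i \in [n]$. Each $\delta$-cliff of size $n + m - 1$ factors uniquely as $xyz$ with
$\ell(x) = i - 1$ and $\ell(y) = m - 1$, and we define
\begin{equation} \label{equ:definition}
    (f \circ_i g)(xyz) := f(\Red(xz)) \, g(\Red(y)).
\end{equation}

\subsubsection{Operad axioms}
The role of unimodality is to let us skip intermediate reductions.

\begin{Lemma} \label{lem:reduction}
    Let $\delta$ be unimodal and let $x$ be a subword of a $\delta$-cliff. Then
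    \begin{equation} \label{equ:key}
        \min \{x(k), \delta(j)\} \leq \delta(k)
        \qquad \mbox{for all } j \leq k \leq \ell(x).
    \end{equation}
    Consequently, the subwords of $x$ and of $\Red(x)$ taken on the same set of positions
    have the same reduction.
\end{Lemma}
\begin{proof}
    The letter $x(k)$ occupies a position $l \geq k$ in the cliff, so that $x(k) \leq
    \delta(l)$ and~\eqref{equ:key} follows from~\eqref{equ:unimodal}. If $k$ is the $j$-th
    selected position, then $j \leq k$, and the $j$-th letters of the two reductions are
    $\min \{x(k), \delta(j)\}$ and $\min \{x(k), \delta(k), \delta(j)\}$. They are equal
    by~\eqref{equ:key}.
\end{proof}

\begin{Theorem} \label{thm:operad}
    If $\delta$ is unimodal, then~\eqref{equ:definition} makes $\SpaceCliff_\delta$ an
    operad.
\end{Theorem}
\begin{proof}
    Since $\Red$ fixes the $\delta$-cliffs, the function $\epsilon \mapsto 1$ is a unit.
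    Evaluate~\eqref{equ:series} at a $\delta$-cliff $x_1 x_2 x_3 x_4 x_5$ whose factors have
    lengths $i - 1$, $j - 1$, $|h| - 1$, $|g| - j$, and $|f| - i$. By
    Lemma~\ref{lem:reduction}, both sides give
    \[
        f(\Red(x_1 x_5)) \, g(\Red(x_2 x_4)) \, h(\Red(x_3)).
    \]
    For~\eqref{equ:parallel}, take factors of lengths $i - 1$, $|g| - 1$, $j - i$, $|h| -
    1$, and $|f| - j$. By the same lemma, both sides give
    \[
        f(\Red(x_1 x_3 x_5)) \, g(\Red(x_2)) \, h(\Red(x_4)). \qedhere
    \]
\end{proof}

\subsection{Elementary, homogeneous, and fundamental bases}

\subsubsection{Composition rules}
For each $u \in \SetCliff_\delta(n)$, define three functions on $\SetCliff_\delta(n)$ by
\begin{equation} \label{equ:bases}
    \BE_u(w) := \Ind{u \Leq w}, \qquad
    \BH_u(w) := \Ind{w \Leq u}, \qquad
    \BF_u(w) := \Ind{w = u}.
\end{equation}
The $\BF_u$ form a basis of $\SpaceCliff_\delta$. We have $\BE_u = \sum_{u \Leq w} \BF_w$
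and $\BH_u = \sum_{w \Leq u} \BF_w$, so the $\BE_u$ and the $\BH_u$ form bases as well.
These are the relations that link the \Def{elementary}, \Def{homogeneous}, and
\Def{fundamental} bases in~\cite[Section~2.2]{CG21}.

\begin{Theorem} \label{thm:bases}
    For any range map $\delta$, any $\delta$-cliffs $u$ and $v$, and any $i \in [|u|]$,
    \begin{subequations}
    \begin{align}
        \BE_u \circ_i \BE_v & = \chi_\delta(u \WS_i v) \, \BE_{u \WS_i v},
        \label{equ:rule_e} \\
        \BH_u \circ_i \BH_v & = \BH_{\Red(u \BS_i v)},
        \label{equ:rule_h} \\
        \BF_u \circ_i \BF_v & = \chi_\delta(u \WS_i v)
        \sum_{u \WS_i v \, \Leq \, w \, \Leq \, u \BS_i v} \BF_w.
        \label{equ:rule_f}
    \end{align}
    \end{subequations}
    When $\chi_\delta(u \WS_i v) = 1$, the sum runs over a nonempty interval of the lattice
    of $\delta$-cliffs. In particular, if $\delta$ is unimodal, the $\BH_u$ form a
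    set-operad basis of $\SpaceCliff_\delta$.
\end{Theorem}
\begin{proof}
    Evaluate at a $\delta$-cliff $w = xyz$, factored as in~\eqref{equ:definition}. This
    amounts to comparing $\Red(xz)$ with $u$ and $\Red(y)$ with $v$. Let $k$ be a position
    of $w$, with origin $j$ and letter $a$ as in Section~\ref{subsubsec:insertions}. The
    letter compared with $a$ is $\min \{w(k), \delta(j)\}$. Since $a \leq \delta(j)$ and
    $w(k) \leq \delta(k)$,
    \begin{align*}
        a \leq \min \{w(k), \delta(j)\} & \iff (u \WS_i v)(k) \leq w(k), \\
        \min \{w(k), \delta(j)\} \leq a & \iff w(k) \leq (u \BS_i v)(k).
    \end{align*}
    Indeed, both sides of the first line say that $a \leq w(k)$. Both sides of the second
    line are true if $a = \delta(j)$, and say that $w(k) \leq a$ otherwise. Imposing for all
    $k$ the first condition, the second one, or both, we get
    \begin{equation} \label{equ:values}
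    \begin{aligned}
        (\BE_u \circ_i \BE_v)(w) & = \Ind{u \WS_i v \Leq w}, \\
        (\BH_u \circ_i \BH_v)(w) & = \Ind{w \Leq u \BS_i v}, \\
        (\BF_u \circ_i \BF_v)(w) & = \Ind{u \WS_i v \Leq w \Leq u \BS_i v}.
    \end{aligned}
    \end{equation}
    These are the three rules, because only a $\delta$-cliff can lie below $w$, and because
    $w$ lies below a word exactly when it lies below its reduction. Finally, if $u \WS_i v$
    is a $\delta$-cliff, then~\eqref{equ:black} only raises some of its letters to their
    bounds, so that $u \BS_i v$ is a $\delta$-cliff above it.
\end{proof}

For instance, if $\delta = 123222\dots$, then $\BE_{003} \circ_1 \BE_0 = 0$ and
\[
    \BE_{12} \circ_2 \BE_1 = \BE_{112}, \qquad
    \BH_{12} \circ_2 \BH_1 = \BH_{123}, \qquad
    \BF_{12} \circ_2 \BF_1 = \BF_{112} + \BF_{113} + \BF_{122} + \BF_{123}.
\]

\subsubsection{Comparison with the original construction}
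Rule~\eqref{equ:rule_e} is the partial composition of~\cite[Section~2.1]{CG21}, so the two
operads coincide. Let us also recover the form in which the existence theorem is stated
there. Put $\bar{\delta}(k) := \max \{\delta(1), \dots, \delta(k)\}$. This range map is
weakly increasing. Hence $\SpaceCliff_{\bar{\delta}}$ is an operad, in which $\BE_u \circ_i
\BE_v = \BE_{u \WS_i v}$ always holds. Let $\SpaceV_\delta$ be its subspace spanned by the
$\BE_w$ such that $w$ is not a $\delta$-cliff.

\begin{Proposition} \label{prop:original}
    The space $\SpaceV_\delta$ is an ideal of $\SpaceCliff_{\bar{\delta}}$ if and only if
    $\delta$ is unimodal. In that case, restriction of functions induces an operad
    isomorphism $\SpaceCliff_{\bar{\delta}} / \SpaceV_\delta \to \SpaceCliff_\delta$,
    sending the class of $\BE_w$ to $\BE_w$ for every $\delta$-cliff $w$.
\end{Proposition}
\begin{proof}
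    Restriction to $\delta$-cliffs sends $\BE_w$ to $\BE_w$ if $w$ is a $\delta$-cliff, and
    to $0$ otherwise. It is therefore onto, with kernel $\SpaceV_\delta$. If $\delta$ is
    unimodal, taking the maximum over $j$ in~\eqref{equ:key} shows that
    $\Red_{\bar{\delta}}(x) = \Red_\delta(x)$ for every subword $x$ of a $\delta$-cliff.
    By~\eqref{equ:definition}, restriction is then an operad morphism.

    Conversely, if $\SpaceV_\delta$ is an ideal, the quotient is an operad
    obeying~\eqref{equ:rule_e}. Suppose that $\delta(j) > \delta(k) < \delta(l)$ with $j < k
    < l$, and put $a := \delta(k) + 1$. In the quotient,
    \[
        (\BE_{0^{j - 1} a} \circ_1 \BE_{0^{k - j}}) \circ_1 \BE_{0^{l - k}}
        = 0 \ne \BE_{0^{l - 1} a}
        = \BE_{0^{j - 1} a} \circ_1 (\BE_{0^{k - j}} \circ_1 \BE_{0^{l - k}}),
    \]
    which contradicts~\eqref{equ:series}.
\end{proof}

\subsection{Generators and relations}
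A nonempty $\delta$-cliff is \Def{prime} if it is not of the form $u \WS_i v$ with $u$ and
$v$ nonempty $\delta$-cliffs. Let $\Gen_\delta := \{\BE_w : w \mbox{ is prime}\}$. The free
operad on $\Gen_\delta$ has a basis of planar rooted trees with internal nodes labeled by
$\Gen_\delta$, and the \Def{degree} of such a tree is its number of internal nodes. For
unimodal $\delta$, the ideal $\Rel_\delta$ of \Def{relations} is the kernel of the
evaluation morphism from this free operad to $\SpaceCliff_\delta$.

\begin{Theorem} \label{thm:generators}
    Let $\delta$ be unimodal. The set $\Gen_\delta$ is a minimal generating set of
    $\SpaceCliff_\delta$, and it is finite if and only if $\delta$ is $1$-dominated. If
    $\delta$ is not $1$-dominated, then neither the operad $\SpaceCliff_\delta$ nor the
    ideal $\Rel_\delta$ is finitely generated.
\end{Theorem}
\begin{proof}
    By~\eqref{equ:rule_e} and induction on the size, $\Gen_\delta$ generates
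    $\SpaceCliff_\delta$. Let $\SpaceD$ be the span of the $f \circ_i g$ with $|f|, |g| \geq
    2$. By~\eqref{equ:rule_e} again, the unit and $\Gen_\delta$ form a basis of
    $\SpaceCliff_\delta / \SpaceD$. Any generating set spans this space together with the
    unit. Hence $\Gen_\delta$ is minimal, and if it is infinite, then so is every generating
    set.

    If $\delta$ is $1$-dominated, the last letter of any long enough $\delta$-cliff is at
    most $\delta(1)$, so it is a $\delta$-cliff by itself and can be split off. Primes thus
    have bounded length, and $\Gen_\delta$ is finite.

    Otherwise, put $a := \delta(1) + 1$. We have $\delta(k) \geq a$ for infinitely many $k$.
    By unimodality, these $k$ are all the integers from some $p$ on. For any $q \geq 1$, the
    word $0^{p - 1} a^q$ is then a $\delta$-cliff. Suppose that it equals $u \WS_i v$ for
    two $\delta$-cliffs $u$ and $v$. The one containing the first $a$ needs $p - 1$ letters
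    before it, so it contains all the zeros. The other one is a power of $a$, and is empty
    since $a > \delta(1)$. Hence $0^{p - 1} a^q$ is prime and $\Gen_\delta$ is infinite.

    It remains to treat $\Rel_\delta$ in this last case. Trees of degree at least $2$
    evaluate into $\SpaceD$, and the other trees evaluate to a basis of $\SpaceCliff_\delta
    / \SpaceD$. So relations only involve trees of degree at least $2$. Since degrees add up
    under composition, the degree $2$ components of any generating family of $\Rel_\delta$
    span a space containing all relations of degree $2$. These relations include the nonzero
    elements $\BE_0 \circ_1 \BE_w - \BE_w \circ_{|w|} \BE_0$ with $w$ prime, because both
    terms evaluate to $\BE_{w0}$. Their arities are unbounded, so the family is infinite.
\end{proof}

\section{Quotient operads} \label{sec:quotients}
In terms of functions, passing to the quotients of~\cite[Section~3]{CG21} means shrinking
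the domain.

\subsection{Restriction to a family of cliffs}
A nonempty set $\Fam$ of $\delta$-cliffs is \Def{closed by subword reduction} if $\Red(x)
\in \Fam$ for every subword $x$ of an element of $\Fam$. Let $\Fam(n) := \Fam \cap
\SetCliff_\delta(n)$, and let $\SpaceCliff_\Fam$ be the direct sum of the spaces of
functions $\Fam(n) \to \K$. Restriction identifies $\SpaceCliff_\Fam$ with the quotient of
$\SpaceCliff_\delta$ by the span of the $\BF_w$, $w \notin \Fam$. The restrictions of
$\BE_u$, $\BH_u$, and $\BF_u$ for $u \in \Fam$ keep their names. By triangularity, they form
three bases of $\SpaceCliff_\Fam$.

For a word $x$ on $\N$, let $\wedge_\Fam(x)$ be the meet of all the $w \in \Fam$ with $x
\Leq w$, and let $\vee_\Fam(x)$ be the join of all the $w \in \Fam$ with $w \Leq x$. Each is
left undefined when there is no such $w$. Note that $\vee_\Fam(x) = \vee_\Fam(\Red(x))$.

\begin{Theorem} \label{thm:quotient}
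    Let $\delta$ be unimodal and let $\Fam$ be closed by subword reduction. Then
    $\SpaceCliff_\Fam$ is a quotient operad of $\SpaceCliff_\delta$, in which, for $u, v \in
    \Fam$ and $i \in [|u|]$,
    \begin{equation} \label{equ:rule_f_quotient}
        \BF_u \circ_i \BF_v
        = \sum_{\substack{w \in \Fam \\ u \WS_i v \, \Leq \, w \, \Leq \, u \BS_i v}} \BF_w.
    \end{equation}
    Assume moreover that each $\Fam(n)$ is a sublattice of $\SetCliff_\delta(n)$. Then this
    sum either is empty or runs over the interval of $\Fam$ from $\wedge_\Fam(u \WS_i v)$ to
    $\vee_\Fam(u \BS_i v)$, and
    \begin{equation}
        \BE_u \circ_i \BE_v = \BE_{\wedge_\Fam(u \WS_i v)},
        \qquad
        \BH_u \circ_i \BH_v = \BH_{\vee_\Fam(u \BS_i v)},
    \end{equation}
    where a term with an undefined index stands for $0$.
\end{Theorem}
\begin{proof}
    When $xyz \in \Fam$, the right-hand side of~\eqref{equ:definition} only uses values of
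    $f$ and $g$ on $\Fam$. So the functions vanishing on $\Fam$ form an ideal,
    and~\eqref{equ:values} holds in $\SpaceCliff_\Fam$ for all $w \in \Fam$. This
    gives~\eqref{equ:rule_f_quotient}. In the sublattice case, $\wedge_\Fam(x)$ and
    $\vee_\Fam(x)$ belong to $\Fam$ when they are defined, and for $w \in \Fam$,
    \[
        x \Leq w \iff \wedge_\Fam(x) \Leq w,
        \qquad
        w \Leq x \iff w \Leq \vee_\Fam(x).
    \]
    Substituting in~\eqref{equ:values} gives the remaining assertions.
\end{proof}

For instance, if $\delta$ is weakly increasing, the weakly increasing $\delta$-cliffs
satisfy all the hypotheses. They yield the operads on hills of~\cite[Section~4.2]{CG21}.

\section*{Conclusion and open questions}
The existence of the cliff operads, their three composition rules, and their quotients all
come from~\eqref{equ:definition}. The operad axioms depend on the
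inequality~\eqref{equ:key}, while the composition rules hold for every range map. We have
not revisited the particular operads studied in~\cite[Section~4]{CG21}. Nor do we address
the question, raised in that paper, of a necessary condition for $\Rel_\delta$ not to be
finitely generated. By Theorem~\ref{thm:generators}, only $1$-dominated range maps remain to
be examined for this question.

\end{document}
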